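\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\title[Chaotic switched server systems]{Chaotic switched server systems:\\ five tanks are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The switched server system is the standard example of a switched flow model with regular behavior. Its Poincar\'e map is a piecewise contraction, and even the exceptional Cantor attractor found by Fernandes and Pires has zero entropy. We determine the numbers of tanks for which the model can be chaotic. With at most four tanks, the entropy is zero for all parameters. For every $N\ge 5$, there is a system with $N$ tanks and algebraic parameters in which almost every orbit from an open set converges to the same Cantor attractor, depends sensitively on its initial condition, and visits the tanks according to a stationary process of positive entropy. The attractor meets a switching hyperplane, and the direction from which orbits approach it evolves under an expanding interval map.
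\end{abstract}

\maketitle

\section{Introduction}

Chase, Serrano and Ramadge \cite{CSR} proposed two fluid models as contrasting examples of discretely controlled continuous systems: the switched arrival system, which is chaotic, and the \textit{switched server system}, which is typically periodic. Both are pseudo-billiards in a simplex (see \cite{BB}). In this article, we show that the second model can be chaotic too, and we find how many tanks this takes.

The system has $N$ tanks and one server. Fluid enters the tank $i$ at the rate $\rho_i>0$, where $\sum_i\rho_i=1$, and the server drains one tank at a time at the rate $1$. The volumes form a point $\bv$ of the simplex $\Delta=\{\bv\in\R^N: v_i\ge0,\ \sum_i v_i=1\}$. Having emptied the tank $i$, the server moves to the tank $j\neq i$ that maximizes $d_{ij}v_j$, where the \textit{weights} $d_{ij}$ are positive constants. Ties go to the smallest index. Let $\Delta_i=\{\bv\in\Delta:v_i=0\}$, and regard $\partial\Delta$ as the disjoint union of these faces. The \textit{Poincar\'e map} $F:\partial\Delta\to\partial\Delta$ takes the state at one switching time to the state at the next. The \textit{itinerary} of $\bv$ is the sequence $i_0i_1\ldots$ with $F^k(\bv)\in\Delta_{i_k}$. The \textit{entropy} of the system is
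$$h=\lim_{k\to\infty}\frac1k\log\#\{\text{words of length $k$ that occur in some itinerary}\}.$$

Most of what is known concerns three tanks. For almost all weights, finitely many limit cycles attract every orbit \cite{CSR,NPR}. Aperiodic exceptions exist. MacPhee, Menshikov, Popov and Volkov \cite{MMPV} found them in a closely related polling model. Fernandes and Pires \cite{FP} constructed a system with equal rates whose Poincar\'e map has a Cantor attractor and is semiconjugate to a minimal interval exchange. With equal rates and rational weights, Cantor attractors do not occur \cite{ABP}. In higher dimensions, asymptotic periodicity is generic in large classes of piecewise contractions \cite{GP,JL}. The aperiodic examples just mentioned have zero entropy, so these results leave the following question open.

\medskip
\noindent\textbf{(Q)} Can a switched server system have positive entropy? If so, can chaos be observed from a set of initial conditions of positive volume?
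\medskip

There are reasons to expect a negative answer. Two orbits approach each other exponentially fast for as long as their itineraries agree, and the present state determines the whole past. On the other hand, contraction alone does not exclude entropy. Kruglikov and Rypdal \cite{KR} gave a piecewise affine contraction of the plane with positive entropy and a two-point attractor. Catsigeras, Guiraud, Meyroneinc and Ugalde \cite[Example 5.1]{CGMU} gave a three-dimensional piecewise contraction with a chaotic attractor inside its discontinuity set. See also the cone constructions of Buzzi \cite[Appendix C]{Bu}. From these works we take the idea of producing entropy through the dynamics of directions at a singularity. Their maps, however, are designed for the purpose. In a switched server system, all the branches are fixed by $N-1$ numbers, and each discontinuity compares just two volumes.

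Our strategy is the following. Four tanks are served cyclically for a long time, and the state spirals towards a periodic orbit. A fifth tank, which fills very slowly, acts as a timer: it interrupts the cycle and sends the orbit close to a switching hyperplane. Depending on the side it lands on, the server does or does not perform a short extra loop before the cycle resumes. The rotation of the spiral lets us tune the rates so that both alternatives preserve the same affine subspace of codimension two in that hyperplane. The extra loop folds the plane transverse to this subspace, and the fold induces an expanding map on directions.

\section{Statement of the results}

Our first result excludes chaos in small systems.

\begin{theorem}\label{zero}
Every switched server system with at most four tanks has zero entropy.
\end{theorem}

A sequence is \textit{generic} for a shift-invariant measure $\nu$ if each finite word occurs in it with frequency equal to its $\nu$-measure. Now we state the main result.

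\begin{theorem}\label{main}
For every $N\ge5$, there is a switched server system with $N$ tanks, whose rates and weights are algebraic numbers, with the following property. There exist a non-empty open set $U\subset\partial\Delta$, a probability measure $\mu$ whose support is a Cantor set $K$, an ergodic measure $\nu$ of positive entropy on $\{1,\ldots,N\}^{\mathbb Z}$, and $\delta>0$ such that, for Lebesgue almost every $\bv\in U$:
\begin{itemize}
\item[$(a)$] the itinerary of $\bv$ is generic for $\nu$;
\item[$(b)$] the $\omega$-limit set of $\bv$ is $K$, and the orbit of $\bv$ is equidistributed with respect to $\mu$;
\item[$(c)$] $\limsup_{k\to\infty}\Vert F^k(\bv)-F^k(\bv')\Vert\ge\delta$ for Lebesgue almost every $\bv'\in U$.
\end{itemize}
In particular, the system has positive entropy.
\end{theorem}

Hence, a system with $N$ tanks can have positive entropy if and only if $N\ge5$. As in \cite{FP}, the parameters in Theorem \ref{main} are exceptional: they satisfy exact equations. They are obtained by a degree argument and are not explicit. The only numerical step is to find the sign of an explicit function at two points, which is done in the Appendix.

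\section{Poincar\'e maps and the proof of Theorem \ref{zero}}

We call $x_i=v_i/\rho_i$ the \textit{age} of the tank $i$. It is the time elapsed since the tank was last empty. Set $r_i=\rho_i/(1-\rho_i)$. Serving the tank $j$ takes the time $r_jx_j$. It adds this time to the other ages and resets $x_j$ to $0$. In terms of volumes, it is the linear map
$$P_j(\bv)=\bv+\frac{v_j}{1-\rho_j}(\boldsymbol\rho-\mathbf e_j),$$
where $\boldsymbol\rho=(\rho_1,\ldots,\rho_N)$ and $\mathbf e_j$ is the $j$-th basis vector. For a word $Z=j_1\ldots j_k$, let $P_Z=P_{j_k}\cdots P_{j_1}$. A \textit{tangent vector} is a vector of total volume zero.

\begin{lemma}\label{basic}
In any switched server system:
\begin{itemize}
\item[$(i)$] $P_j$ maps the affine span of $\Delta_i$ bijectively onto that of $\Delta_j$;
\item[$(ii)$] for the norm $(\sum_i v_i^2/\rho_i)^{1/2}$ on tangent vectors, $\Vert P_j\Vert\le1$, and $\Vert P_Z\Vert<1$ if $Z$ contains every letter;
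\item[$(iii)$] there are $\tau_0,k_0>0$ such that every service lasts at least $\tau_0$, and any $k_0$ consecutive letters of an itinerary include every tank.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $P_j$ is spanned by $\boldsymbol\rho-\mathbf e_j$, whose $i$-th entry is not zero. This gives $(i)$. For the norm in $(ii)$, this vector is orthogonal to the tangent vectors with $v_j=0$, so $P_j$ is an orthogonal projection. If $P_Z$ preserves the norm of a vector, then each factor fixes that vector, so all its entries vanish. This gives $(ii)$. Some tank holds at least $1/N$, so the chosen tank holds at least $\min d_{ij}/(N\max d_{ij})$. Since ages are bounded, $(iii)$ follows.
\end{proof}

Let $X$ be the set of sequences $\bi=(i_k)_{k\in\mathbb Z}$ all of whose finite subwords occur in itineraries, and let $S$ be the shift. The topological entropy of $(X,S)$ is $h$. By Lemma \ref{basic}, the limit
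$$\pi(\bi)=\lim_{k\to\infty}P_{i_{-k}\ldots i_0}(\bv)\in\Delta_{i_0}$$
exists uniformly and does not depend on $\bv\in\Delta$. The map $\pi$ is continuous, and $\pi(S\bi)=P_{i_1}\pi(\bi)$.

\begin{lemma}\label{past}
The point $\pi(\bi)$ determines the past $(i_k)_{k\le0}$.
\end{lemma}
\begin{proof}
At $\pi(\bi)$, the tank $i_0$ has age $0$, the tank $i_{-1}$ has age at least $\tau_0$, and all the other tanks are older than $i_{-1}$ by at least $\tau_0$. Thus $\pi(\bi)$ determines $i_0$ and $i_{-1}$. By Lemma \ref{basic}$(i)$, it determines $\pi(S^{-1}\bi)$, and we repeat the argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
We may assume that $N\in\{3,4\}$. By the variational principle, it suffices to show that every ergodic measure $\nu$ on $X$ has zero entropy. This holds if, within a set of full measure, each past has at most countably many futures. Indeed, the conditional law of the future is then atomic, so $\prod_{k\ge1}\nu(i_k\mid i_{k-1},i_{k-2},\ldots)>0$ almost everywhere, and the ergodic theorem gives zero entropy. By symmetry, it also holds if each future has at most countably many pasts.

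The \textit{switching hyperplanes} of $\Delta_i$ are the sets $\{d_{ij}v_j=d_{ij'}v_{j'}\}$ in its affine span, where $i,j,j'$ are distinct. By Lemma \ref{basic}$(i)$, a sequence $\bi$ defines affine bijections $\phi_k$, $k\in\mathbb Z$, from the span of $\Delta_{i_0}$ to that of $\Delta_{i_k}$, with $\phi_k(\pi(\bi))=\pi(S^k\bi)$. If $\pi(S^k\bi)$ lies on a switching hyperplane $L$, we call $\phi_k^{-1}(L)$ a \textit{tie of $\bi$ at the time $k$}. Every tie contains $\pi(\bi)$. The set of sequences whose ties intersect in a single point is invariant, so its measure is $0$ or $1$.

Suppose that it is $1$. Finitely many ties suffice to cut out the point. By recurrence, for almost every $\bi$ they can be taken at positive times. Then $\pi(\bi)$ lies in a countable set determined by $(i_k)_{k\ge0}$. By Lemma \ref{past}, each future has countably many pasts.

Suppose that it is $0$. The faces have dimension at most two. Hence almost every $\bi$ either has no ties, or all its ties equal one line $E$ in a plane. In the latter case, by recurrence, there is a tie at a negative time, so the past determines $E$. For each $n$, choose an orbit that follows $i_{-n}\ldots i_n$, and let $\bv_n$ be its position at the time $0$. Then $\bv_n\to\pi(\bi)$. Along a subsequence, all the $\bv_n$ lie in the same one of three sets: $E$ and the two open half-planes it bounds.

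We claim that the past and this set determine the future. Assume that the letters up to $i_k$ are known, and consider a comparison $d_{i_kj}v_j-d_{i_kj'}v_{j'}$. If it does not vanish at $\pi(S^k\bi)$, it has the same sign at $\phi_k(\bv_n)$ for large $n$. If it vanishes there, its zero set is $\phi_k(E)$, and its sign at $\phi_k(\bv_n)$ is determined by the chosen set. These signs determine $i_{k+1}$. Therefore, each past has at most three futures.
\end{proof}

\section{Folding systems}

In this section, we isolate the mechanism that produces chaos. We call the word $123$ the \textit{loop}.

\begin{definition}[Folding system]
A switched server system is \textit{folding} if there exist a word $Z$ containing the letter $5$ exactly once, an open ball $\mathcal N\subset\Delta_3$, an affine map $\Gamma=(\ell,m):\Delta_3\to\R^2$, a $2\times2$ matrix $A$ and a matrix $Q=\mathrm{diag}(-\kappa,1)$ with $0<\kappa<\frac1{10}$ such that:
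\begin{itemize}
\item[$(H1)$] $\Gamma$ has rank two and vanishes at some point of $\mathcal N$;
\item[$(H2)$] starting at $\bv\in\mathcal N$, the server follows $Z$ if $\ell(\bv)<0$ and $123Z$ if $\ell(\bv)>0$, and in both cases the state returns to $\mathcal N$;
\item[$(H3)$] $\Gamma\circ P_Z=A\Gamma$ and $\Gamma\circ P_{123}=Q\Gamma$;
\item[$(H4)$] $A_{12}\ne0$, and the numbers $J=\det A$, $\alpha_-=\tr A$, $\alpha_+=\tr(AQ)$ satisfy
$$\alpha_+<0,\qquad 2|\alpha_-\alpha_+|<\kappa J,\qquad 4\alpha_+^2<\kappa^3J.$$
\end{itemize}
\end{definition}

Notice that $(H4)$ is an open condition, and that it is unchanged if $A$ is multiplied by a positive number.

We will use the following result of Lasota, Li and Yorke \cite{LaY,LiY}. An interval map with two $C^2$ branches and $\inf|f'|>1$ has a unique absolutely continuous invariant probability measure. This measure is ergodic, its density is bounded, and Lebesgue almost every orbit enters the set where the density is positive.

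\begin{proposition}\label{fold}
For every folding system, there exist $U,\mu,K,\nu,\delta$ as in Theorem \ref{main}.
\end{proposition}
\begin{proof}
Let $q=A_{12}m-A_{22}\ell$. By $(H2)$ and $(H3)$, a return to $\mathcal N$ acts on $(\ell,q)$ by
$$(\ell,q)\mapsto\begin{cases}(\alpha_-\ell+q,\,-J\ell)&\text{if }\ell<0,\\ (\alpha_+\ell+q,\,\kappa J\ell)&\text{if }\ell>0.\end{cases}$$
This is the normal form of \cite{NY}. For $\ell>0$, set $Y=q/(|\alpha_+|\ell)$. One return takes $(\ell,q)$ to $\ell\cdot(|\alpha_+|(Y-1),\kappa J)$. Hence, two returns take $Y$ to
$$f(Y)=\begin{cases}\dfrac{1-Y}{\kappa+\epsilon_1(1-Y)}&\text{if }Y<1,\\[1em] \dfrac{Y-1}{1-\epsilon_2(Y-1)}&\text{if }Y>1,\end{cases}\qquad \epsilon_1=\frac{\alpha_-\alpha_+}{J},\quad\epsilon_2=\frac{\alpha_+^2}{\kappa J},$$
and the new value of $\ell$ has the sign of the denominator. The server follows the word $123ZZ$ in the first case and $123Z123Z$ in the second.

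By $(H4)$, $|\epsilon_1|<\kappa/2$ and $0<\epsilon_2<\kappa^2/4$. Thus $Y_0=f(0)$ satisfies $1<Y_0<2/\kappa$, and both denominators are positive on the respective parts of $[0,Y_0]$. On $[0,1]$, we have $f'<-4/(9\kappa)<-4$. On $[1,Y_0]$, we have $f'\ge1$, and $f(Y)<Y$ because $\epsilon_2Y_0^2<1$. So $f$ maps $[0,Y_0]$ to itself. In the coordinate $\log(Y+Y_0)$, its slope has modulus
$$|f'(Y)|\,\frac{Y+Y_0}{f(Y)+Y_0}>1$$
on each closed branch. Therefore, the result quoted above applies to $f$. Cylinders of length $k$ are exponentially short and the invariant density is bounded, so the coding by the two branches yields an ergodic process of positive entropy.

Let $U=\{\bv\in\mathcal N:\ell>0,\ 0<Y<Y_0\}$. By $(H1)$, this open set is not empty, and $Y$ is a submersion on it. Hence, for almost every $\bv\in U$, the sequence of branches is generic for that process, and from some time on it contains only words of positive probability.

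Replace the two symbols by the words $123ZZ$ and $123Z123Z$, and let $\nu$ be the resulting stationary measure on $X$. It is ergodic. The gaps between the letters $5$ reveal which returns include the loop, so the coding from the tower over the process to $X$ is finite-to-one. By Abramov's formula, $\nu$ has positive entropy. This proves $(a)$.

Let $\mu=\pi_*\nu$ and $K=\pi(\mathrm{supp}\,\nu)$. By Lemma \ref{basic}, the last $k$ letters determine the state up to an error exponentially small in $k$, so $(b)$ follows. By Lemma \ref{past}, $K$ is homeomorphic to the support of the law of the past. This law has no atoms, because $\nu$ is ergodic with positive entropy. Hence $K$ is a Cantor set.

After a service, each of the other tanks holds at least $\delta=\tau_0\min_i\rho_i$. Thus two orbits that eventually stay closer than $\delta$ have itineraries that eventually agree. Given $\bv$, this leaves countably many sequences of branches for $\bv'$. Each of them determines $Y(\bv')$, which proves $(c)$.
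\end{proof}

\section{The four-tank model}\label{four}

We now study the system that remains when the slow tanks have rate zero. Given $t,C>0$, let
$$G=t+C+tC,\qquad \theta=(1+t)^2(1+C)-1=t+(1+t)G,$$
and consider four tanks with the rates
\begin{equation}\label{rates}
\rho_1=\rho_2=\frac t\theta,\qquad \rho_3=\frac C\theta,\qquad \rho_4=\frac{t(G+C)}\theta .
\end{equation}
They add up to $1$. Let $\sigma_2,\sigma_3,\sigma_4$ be their elementary symmetric polynomials. When the tank $3$ is empty, the state is the age vector $\xi=(x_1,x_2,x_4)$. Services and their durations are linear in $\xi$, and we extend them to all real or complex vectors. Set
$$c=\frac GC>1,\qquad \kappa=\frac{tC}{(2+t)G^2},\qquad \ell=x_1-cx_2,\qquad \Lambda=\ell+\frac{r_4}{\rho_1}x_4.$$

\subsection{The loop}

\begin{lemma}\label{loop}
Suppose that the server empties the tank $3$, stays away from the tanks $1,2,3$ for a time $d$, and then follows $123$. Then $\ell$ becomes $-\kappa(\ell+d/\rho_1)$.
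\end{lemma}
\begin{proof}
We have $r_1=r_2=t/((1+t)G)$ and $(c-1)r_3=1/(2+t)$. The tank $1$ is emptied after the time $s=d+r_1(x_1+d)=(\theta d+tx_1)/((1+t)G)$. The next two services last $\tau_2=r_2(x_2+s)$ and $\tau_3=r_3(s+\tau_2)$. The new value of $\ell$ is
$$\tau_2-(c-1)\tau_3=\frac{(1+t)\tau_2-s}{2+t}=\frac{tx_2-(1+t)Cs}{(2+t)G}=-\kappa\Big(x_1-cx_2+\frac{\theta d}{t}\Big).\qedhere$$
\end{proof}

A \textit{pause} is a time interval in which none of the four tanks is served. Suppose that the state $\xi$ is followed by a pause of length $u$ and then by the word $4123$. By Lemma \ref{loop}, the duration of the service of the tank $4$ and the final value of $\ell$ are, respectively,
\begin{equation}\label{landing}
r_4(x_4(\xi)+u)\qquad\text{and}\qquad -\kappa\Big(\Lambda(\xi)+\frac{u}{\rho_1(1-\rho_4)}\Big).
\end{equation}

\subsection{The cycle}
We call the word $2143$ a \textit{pass}, and denote by $W$ its action on age vectors. It preserves the plane $\Pi=\{\rho_1x_1+\rho_2x_2+\rho_4x_4=0\}$, on which $(\ell,x_4)$ and $(\Lambda,x_4)$ are coordinate systems. It fixes the state
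$$\bT=(\rho_3+\rho_4,\ 1-\rho_2,\ \rho_3)/\sigma_2,$$
which has volume $1$ and whose pass lasts $1/\sigma_2$. By \eqref{landing}, the word $4123$ takes $\bT$ into $\{\ell=0\}$ if and only if $\Lambda(\bT)=0$. Let $I=[\frac14,\frac13]$.

\begin{lemma}\label{curve}
For each $t>0$, the equation $\Lambda(\bT)=0$ has a unique solution $C=C(t)$. The zero is simple, and $C(t)$ is analytic. For $t\in I$ and $C=C(t)$, we have
\begin{equation}\label{bounds}
\tfrac12<C<\tfrac23,\quad \tfrac3{20}<\rho_1<\tfrac15,\quad \rho_3>\tfrac3{10},\quad\rho_4>\rho_1,\quad\theta>1,\quad\kappa<\tfrac1{10}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{rates},
$$\sigma_2\Lambda(\bT)=\frac{C(G+C)}{2t+C}-\frac{t\,(G(1+G)+C)}{C\theta},$$
which is a positive multiple of $\Phi-1$, where
$$\Phi(t,C)=\frac{\theta}{2t+C}\cdot\frac{C^2}{G(1+G)+C}\cdot\frac{G+C}{t}.$$
Each factor has positive derivative in $C$, and $\Phi$ runs from $0$ to $\infty$. This proves the first claims. The first factor increases with $t$, and the other two decrease. Hence, for $t\in I$,
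$$\Phi(t,\tfrac12)\le\tfrac{10}7\cdot\tfrac{16}{137}\cdot\tfrac{11}2<1<\tfrac{11}8\cdot\tfrac{18}{137}\cdot\tfrac{17}3\le\Phi(t,\tfrac23).$$
The remaining bounds follow from $1/\rho_1=(2+t)(1+C)+C/t$, which decreases with $t$ in this range, from $1/\rho_3=1+(2t+t^2)(1+1/C)$, and from $G^2\ge4t(1+t)C$.
\end{proof}

For the rest of this section, $C=C(t)$ and, unless stated otherwise, $t\in I$. Consider the equation
\begin{equation}\label{char}
\sigma_2+\sigma_3z+\sigma_4z^2=0.
\end{equation}
Since $\rho_1=\rho_2$, its roots are non-real if and only if
\begin{equation}\label{disc}
(\rho_3^{-1}-\rho_4^{-1})^2<4\rho_1^{-1}(\rho_3^{-1}+\rho_4^{-1}).
\end{equation}
This holds by \eqref{bounds}. Let $z$ be the root with positive imaginary part, and let $\zeta=1/(1+z)$.

If a service of the tank $j$ starts at the time $s'$ and ends at $s$, and its previous service ended at $s''$, then the service rule reads $s'=(1-\rho_j)s+\rho_js''$. By \eqref{char}, $\prod_j(1+\rho_jz)=1+z$. So the rule is satisfied along successive passes by the complex times defined by $s'=(1+\rho_jz)s$. Consequently, with
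\begin{equation}\label{eigen}
s_3=\frac1{1+\rho_3z},\quad s_4=1,\quad s_1=1+\rho_4z,\quad s_2=s_1(1+\rho_1z),
\end{equation}
the vector $\bw=(s_3-s_1,\,s_3-s_2,\,s_3-s_4)$ satisfies $W\bw=\zeta\bw$. We identify $\mathbb C$ with $\Pi$ by $a\mapsto\mathrm{Re}(a\bw)$. Then $W$ acts on $\Pi$ as multiplication by $\zeta$, and $|\zeta|<1$ by Lemma \ref{basic}.

For $\xi\in\Pi$, let $D(\xi)$ be the sum of the durations of infinitely many passes starting at $\xi$, and let $H=x_4+D$. The times in \eqref{eigen} tend to $0$ under iteration, so $D(\bw)=-s_3$ and $H(\bw)=-1$. It follows that
\begin{equation}\label{D}
D=-\big(\rho_4(\rho_1+\rho_2)x_4+\rho_1\rho_2x_1\big)/\sigma_2\quad\text{on }\Pi,
\end{equation}
because by \eqref{char} both sides agree at $\bw$. The line $\Pi\cap\{\ell=0\}$ is spanned by $\by=(-G,-C,1)$. Since $\rho_1\rho_2G<\rho_4(\rho_1+\rho_2)<\sigma_2$, we obtain
\begin{equation}\label{Hy}
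0<H(\by)<1.
\end{equation}

\begin{lemma}\label{phase}
The analytic function $\varphi(t)=\arg\zeta$ is not constant on $I$.
\end{lemma}
\begin{proof}
We have $4\cos^2\varphi=(2\sigma_4-\sigma_3)^2/\big(\sigma_4\prod_j(1-\rho_j)\big)$. The right-hand side is analytic for all $t>0$, and is less than $4$ exactly when \eqref{disc} holds. So it suffices to show that \eqref{disc} fails for some $t>0$. As $t\to0$, we have $\Phi(t,t)\to0$, and $\Phi(t,C)\to\infty$ for fixed $C$. Hence $t<C(t)\to0$. Therefore $\rho_1/\rho_3<1$ and $\rho_1/\rho_4\to\infty$, which contradicts \eqref{disc}.
\end{proof}

\subsection{The limit matrix}
Define $\ba,\bb\in\Pi$ and $R_0\in\mathbb C\setminus\{0\}$ by
\begin{equation}\label{ab}
\Lambda(\ba)=\frac{-1}{\rho_1(1-\rho_4)},\quad x_4(\ba)=\frac{\rho_3}{\sigma_2}-1,\quad H(\bb)=0,\quad\ell(\bb)=1,\quad R_0\by=H(\by)\ba.
\end{equation}
We will see that, with five tanks, the matrix $A$ in $(H3)$ is asymptotically proportional to
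$$A_0=\begin{pmatrix}-\kappa\Lambda(R_0\bb)&\kappa\Lambda(\ba)\\ r_4x_4(R_0\bb)&-r_4x_4(\ba)\end{pmatrix}.$$

\begin{lemma}\label{signs}
The number $\tr(A_0Q)$ is negative for $t=\frac14$ and positive for $t=\frac13$.
\end{lemma}
\begin{proof}
The computation is in the Appendix.
\end{proof}

\begin{proposition}\label{tstar}
There is an interior point $t_*$ of $I$ at which $A_0$ satisfies $(H4)$, $\varphi'\ne0$, and $\zeta/|\zeta|$ is not a root of unity.
\end{proposition}
\begin{proof}
The upper right entry of $A_0$ is not zero. Since $\Lambda\wedge x_4=\ell\wedge x_4$ and $(\ell\wedge x_4)(\bb,\by)=1$,
$$\det A_0=\kappa r_4\,(\ell\wedge x_4)(R_0\bb,\ba)=\frac{\kappa r_4|R_0|^2}{H(\by)}>0.$$
By compactness of $I$, the condition $(H4)$ holds whenever $\tr(A_0Q)$ is negative and close enough to $0$. By Lemma \ref{signs}, this happens on a non-empty open set. Now apply Lemma \ref{phase}.
\end{proof}

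\section{Timers and the proof of Theorem \ref{main}}

Fix $N\ge5$ and integers $0=k_5<k_6<\cdots<k_N$. Given positive numbers $t,C,\chi$ and $\varepsilon_5=1,\varepsilon_6,\ldots,\varepsilon_N$, consider $N$ tanks with the rates
$$\rho_1,\quad\rho_2,\quad\rho_3,\quad\rho_4-\chi\textstyle\sum_{i}\varepsilon_i,\quad\chi\varepsilon_5,\quad\ldots,\quad\chi\varepsilon_N.$$
The symbols of Section \ref{four} keep referring to the four-tank model. We call the tanks $5,\ldots,N$ \textit{timers}. For $n>k_N$, let $Z_n$ be the word obtained from $(2143)^n4123$ by inserting each timer $i$ after the pass number $n-k_i$. For $N=5$, this is
$$Z_n=(2143)^n\,54123.$$

Let $m_i=x_i-x_4$ for $i\ge5$. We describe a tangent vector to $\Delta_3$ by the coordinates $(\xi,m_5,\ldots,m_N)$, where $\xi$ is the element of $\Pi$ with the same values of $\ell$ and $x_4$. A sequence of parameters, indexed by $n$, is \textit{admissible} if
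$$(t,C)\to(t_*,C(t_*)),\qquad \zeta^n/\chi\to R\in\mathbb C\setminus\{0\},$$
and the $\varepsilon_i$ converge to positive limits. In particular, $\chi$ is exponentially small in $n$. In the limit formulas below, all the parameters take their limit values.

\begin{lemma}\label{asym}
Along an admissible sequence, the following statements hold.
\begin{itemize}
\item[$(i)$] There is an age vector $x^\infty$, with positive entries and continuous in $(t,C)$, such that $\ell(x^\infty)=-\kappa\Lambda(\bT)$ and $P_{Z_n}$ takes the points of $\Delta_3$ with bounded ages to $x^\infty+O(n\chi)$. In particular, $P_{Z_n}$ has a fixed point $\bp_n=x^\infty+O(n\chi)$.
\item[$(ii)$] On tangent vectors, $\chi^{-1}P_{Z_n}$ converges to a linear map. Let $\ell'$ and $m_j'$ be the values of $\ell$ and $m_j$ at the image of $(\xi,m_5,\ldots,m_N)$ under this map. Set
$$u_i=m_i+H(\xi),\qquad \bg=(0,1/\rho_2,0)-\bT\in\Pi,\qquad \eta=R\xi-u_5\ba+\sum_{i\ge6}\varepsilon_iu_i\,\zeta^{k_i}\bg.$$
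Then
\begin{equation}\label{limit}
\ell'=-\kappa\Lambda(\eta),\qquad m_5'=r_4x_4(\eta),\qquad m_j'=\psi_j(R\xi)+\sum_{i\ge5}M_{ji}\varepsilon_iu_i\quad(j\ge6).
\end{equation}
The linear forms $\psi_j$ and the numbers $M_{ji}$ do not depend on $R$ or on the $\varepsilon_i$. With constants independent of $k_6,\ldots,k_N$, we have $\Vert\psi_j\Vert=O(|\zeta|^{-k_j})$ and
\begin{equation}\label{M}
M_{ji}=\begin{cases}D(\zeta^{k_i-k_j}\bg)+O(|\zeta|^{k_i})&\text{if }i>j,\\ D(\bg)-1+O(|\zeta|^{k_i})&\text{if }i=j,\\ O(k_j)&\text{if }i<j.\end{cases}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
A pass acts on $(x_1,x_2,x_4)$ by a matrix $W+O(\chi)$. The eigenvalues $1,\zeta,\bar\zeta$ of $W$ are simple, so the eigenvalues and the spectral projections move by $O(\chi)$. Hence, starting at a point with bounded ages, after $k\le n$ passes we have
\begin{equation}\label{conv}
(x_1,x_2,x_4)=\bT+O(|\zeta|^k+n\chi).
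\end{equation}
The timers have ages $O(n)$, so their services last $O(n\chi)$ and do not affect this estimate. Let $x^\infty$ be the result of following $Z_n$ from $\bT$ with $\chi=0$. Then $(i)$ follows from \eqref{landing}.

For a bounded tangent vector, $(x_1,x_2,x_4)=\xi+O(\chi)$, so its component along the leading eigenvector is $O(\chi)$. Hence the first $n-k_N$ passes last $D(\xi)+O(n\chi)$ in total. After them, the timer $i$ has age $u_i+o(1)$, and $(x_1,x_2,x_4)$ equals $\zeta^{n-k_N}\xi+o(\chi)$ plus a multiple of $\bT$. The total volume is zero, which determines the multiple:
$$\chi^{-1}(x_1,x_2,x_4)\to\zeta^{-k_N}R\xi-\sum_{i\ge5}\varepsilon_iu_i\bT.$$
The rest of the word has fixed length. After division by $\chi$, it acts in the limit as in the four-tank model, with the service of the timer $i$ replaced by a pause of length $\varepsilon_iu_i$. By linearity, we may follow each term separately.

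The term $\zeta^{-k_N}R\xi$ becomes $R\xi$ after the last pass. For $i\ge6$, the state $-\bT$ is unchanged until the pause of the timer $i$. A unit pause before serving the tank $2$ has the same effect, and the same total duration, as adding $1/\rho_2$ to $x_2$. So this term becomes $\bg$, and then $\zeta^{k_i}\bg$ after the last pass. For $i=5$, the state $-\bT$ is followed by a unit pause and by $4123$. By \eqref{landing}, \eqref{ab} and $\Lambda(\bT)=0$, its contributions to $\ell'$ and to the last service of the tank $4$ are those of the state $-\ba$ with no pause.

Now $m_j'$ is the time from the end of the service of $j$ to the end of the last service of the tank $4$. So \eqref{landing} gives \eqref{limit}. Finally, $k$ passes starting at $\xi'\in\Pi$ last $D(\xi')-D(\zeta^k\xi')$, and $k$ passes starting at $\bT$ last $k/\sigma_2$. This gives the bound on $\psi_j$ and \eqref{M}. The term $-1$ appears because $m_j'$ does not include the pause of the timer $j$ itself.
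\end{proof}

Next, we find weights that make the server follow our words.

\begin{lemma}\label{policy}
Along an admissible sequence, let $\mathcal N\subset\Delta_3$ be the ball of radius $1/n$ about $\bp_n$ in the age coordinates. For large $n$, there are weights for which $(H2)$ holds with $Z=Z_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{asym}$(i)$, both $P_{Z_n}$ and $P_{123Z_n}$ map $\mathcal N$ into itself. Weighting volumes is equivalent to weighting ages. Let the server choose the largest of the following quantities, where the $w_i>0$ are specified below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
tank just emptied&$1$&$2$&$3$&$4$&$5$&$i\ge6$\\\hline
compare&$\frac{13}5x_2,\ x_4$&$x_1,\ x_3$&$x_1,\ cx_2,\ w_5x_5,\ldots,w_Nx_N$&$x_1,\ x_3$&$x_4$&$x_2$\\\hline
\end{tabular}
\end{center}
For fixed $n$, the ages being compared are bounded below along the two words. So the omitted tanks can be given positive weights small enough never to be chosen.

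\textit{After the tanks $2$ and $4$.} In $Z_n$ and in $123Z_n$, each of these letters is followed by whichever of $1,3$ was served less recently, as the rule requires.

\textit{After the tank $1$.} In the first pass, the tank $4$ is older than the tank $1$ when the service of $1$ begins. So $x_4/x_2>1/\rho_1>5$ when it ends. In a later pass, let $\tau_4$ be the duration of the previous service of $4$, and let $x$ be the age of the tank $1$ when its service begins. The tanks $3$ and $2$ were served in between, so $x\ge\tau_4/((1-\rho_2)(1-\rho_3))$. By \eqref{bounds}, at the end of the service,
$$\frac{x_4}{x_2}=1+\frac{x-\tau_4}{r_1x}\ge1+4\Big(1-\frac{17}{20}\cdot\frac7{10}\Big)>\frac{13}5.$$
So the tank $4$ is chosen in every pass. In the final word $4123$, we have $x_4<x_2$, and the tank $2$ is chosen.

For the loop, it suffices to start at the limit of $x^\infty$, where $\ell=0$. Let $\tau_2,\tau_3$ be the durations of the last two services leading to it. Then $x_2=\tau_3$, $x_1=c\tau_3$ and $x_4-x_2<\tau_3/r_3$. After serving the tank $1$,
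$$\frac{x_4}{x_2}<1+\frac1{r_3(1+r_1c)}=1+(2t+t^2)\Big(1+\frac1G\Big)\le1+\frac{3t(1+t)(2+t)}{1+3t}\le\frac{23}9<\frac{13}5.$$
So the tank $2$ is chosen.

\textit{After the tank $3$.} We will have $w_i=O(1/n)$, so a timer of bounded age is never chosen. Thus, on $\mathcal N$, the server goes to $1$ if $\ell>0$ and to $2$ if $\ell<0$. After the loop, $\ell<0$ by Lemma \ref{loop}, and it goes to $2$. After a pass, $cx_2>x_1$, so it goes to $2$ or to a timer. It remains to make each timer win after the correct pass, whether or not the loop was performed.

We first bound the delay caused by the loop, again at the limit of $x^\infty$. We have $\tau_2=\rho_2(x_2(\bT)+\tau_3/r_3)$ and $\tau_2=(c-1)\tau_3$. Since $(c-1)/\rho_2-1/r_3=1+\theta$, we get
$$\tau_3=\frac{x_2(\bT)}{1+\theta}<\frac1{2\sigma_2}.$$
The loop keeps $\ell=0$, so it changes $(x_1,x_2,x_4)$ by $d\,\by$, where $d>0$ is its duration. The age $x_2$ stays positive, so $d<\tau_3/C<1/\sigma_2$. After many passes, the loop has added $d+D(d\,\by)=dH(\by)$ to the age of each timer. By \eqref{Hy}, the number $\beta=\sigma_2dH(\by)$ lies in $(0,1)$.

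By \eqref{conv}, there are constants $\beta_i$ with the following property. After $k$ passes, with $\sqrt n\le k\le n-k_i$, the ratio $(1-\rho_2)x_i/x_2$ equals $k+\beta_i+o(1)$ without the loop and $k+\beta_i+\beta+o(1)$ with it, uniformly on $\mathcal N$. For $k<\sqrt n$, the ratio is $O(\sqrt n)$. Therefore, with
$$w_i=\frac{c\,(1-\rho_2)}{n-k_i+\beta_i-(1-\beta)/2},$$
the inequality $w_ix_i>cx_2$ first holds after the pass number $n-k_i$, in both cases.
\end{proof}

We turn to $(H3)$. We look for a second transverse coordinate of the form
$$\widetilde m=m_5+\sum_{i\ge6}\lambda_im_i.$$
The common kernel of $\ell$ and $\widetilde m$ is spanned by $(\by,0,\ldots,0)$ and by the vectors $\mathbf n_i$, $i\ge6$, whose only non-zero coordinates are $m_i=1$ and $m_5=-\lambda_i$. The limit map in Lemma \ref{asym}$(ii)$ preserves this kernel if and only if
\begin{equation}\label{system}
\ell'=0\quad\text{and}\quad m_5'+\sum_{j\ge6}\lambda_jm_j'=0\qquad\text{on each of these $N-4$ vectors.}
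\end{equation}
These are $2(N-4)$ real equations in the unknowns $R\in\mathbb C$ and $\varepsilon_i,\lambda_i$, $i\ge6$. We call a solution \textit{regular} if the Jacobian is invertible there.

\begin{lemma}\label{solve}
For a suitable choice of $k_6,\ldots,k_N$, the system \eqref{system} has a regular solution with $R\neq0$ and all $\varepsilon_i>0$, for which the matrix induced on $(\ell,\widetilde m)$ satisfies $(H4)$.
\end{lemma}
\begin{proof}
Let $N=5$. By \eqref{limit}, the system reads $R\by=H(\by)\ba$, so $R=R_0$ is a regular solution. The columns of the induced matrix come from the images of $(\bb,0)$ and $(0,1)$. Thus the matrix is $A_0$, and Proposition \ref{tstar} applies.

Let $N>5$. We will make the extra timers a small perturbation. Let $\ba'\in\Pi$ satisfy $\Lambda(\ba')=0$ and $r_4x_4(\ba')=1$, and write
$$\zeta^{k_i}\bg=-\gamma_i(\ba+b_i\ba'),\qquad\gamma_i,b_i\in\R\quad(i\ge6).$$
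We have $\bg\ne0$, and $\zeta/|\zeta|$ is not a root of unity. So we can let $k_6\to\infty$, with $k_{i+1}\ge2k_i$, in such a way that $b=(b_i)$ tends to any prescribed vector $b^*$. Then $|\gamma_i|$ is comparable to $|\zeta|^{k_i}$.

On $\mathbf n_i$, we have $\eta=(\lambda_i-\varepsilon_i\gamma_i)\ba-\varepsilon_i\gamma_ib_i\ba'$. So the first equation gives $\lambda_i=\varepsilon_i\gamma_i$. After division by $\varepsilon_i\gamma_i$, the second one becomes
\begin{equation}\label{linear}
\sum_{j\ge6}B_{ij}\varepsilon_j=b_i,\qquad B_{ij}=\gamma_j\Big(\frac{M_{ji}}{\gamma_i}-M_{j5}\Big).
\end{equation}
By \eqref{M}, $B$ tends to the lower triangular matrix $B(b^*)$ with entries
$$D(\bg)-1\quad(j=i),\qquad D\Big(\frac{\ba+b_i^*\ba'}{\ba+b_j^*\ba'}\,\bg\Big)\quad(j<i),$$
where the quotient is taken in $\mathbb C$. By \eqref{D} and Newton's inequality, $D(\bg)=\sigma_3/\sigma_2^2<1$. So $B(b^*)$ is invertible, and it is continuous in $b^*$. Take $b^*=\epsilon B(0)(1,\ldots,1)^{\mathsf T}$ with $\epsilon>0$ small, and then take $k_6$ large. The system \eqref{linear} is then invertible, and its solution satisfies $\epsilon/2<\varepsilon_i<2\epsilon$. These equations do not involve $R$.

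With these values, $\lambda_j=O(\epsilon|\zeta|^{k_j})$. Hence, for bounded $R$, the extra timers contribute $O(\epsilon)$ to $\eta$ and to $\sum_j\lambda_jm_j'$. The two remaining equations are affine in $R$ and differ by $O(\epsilon)$ from those for $N=5$. So they have a regular solution $R_0+O(\epsilon)$, and the induced matrix is $A_0+O(\epsilon)$. The full Jacobian is block triangular with invertible blocks, and $(H4)$ is open. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix the $k_i$ and a solution $(R_*,\varepsilon_i^*,\lambda_i^*)$ given by Lemma \ref{solve}. Since $\varphi'(t_*)\ne0$, there are $t_n=t_*+O(1/n)$ with $e^{\im n\varphi(t_n)}=R_*/|R_*|$. For $(a_1,a_2,a_3)$ near $0\in\R^3$, set
$$t=t_n+\frac{a_1}n,\qquad C=C(t)+\frac{a_2}{n^2},\qquad\chi=\frac{e^{-a_3}|\zeta(t,C)|^n}{|R_*|}.$$
Then, uniformly,
$$\zeta^n/\chi\to R=R_*\exp\big(a_3+\im\varphi'(t_*)a_1\big).$$

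Consider the following $2(N-4)+1$ continuous functions of $a_1,a_2,a_3$ and $\varepsilon_i,\lambda_i$. The first is $n^2\ell(\bp_n)$. The others are the values of $\chi^{-1}\ell\circ P_{Z_n}$ and $\chi^{-1}\widetilde m\circ P_{Z_n}$ on the $N-4$ vectors that span $\ker\ell\cap\ker\widetilde m$. By Lemma \ref{asym}, these functions converge uniformly near $(0,\varepsilon_i^*,\lambda_i^*)$. The limit of the first is a non-zero multiple of $a_2$, by Lemma \ref{curve}. The limits of the others are the left-hand sides of \eqref{system}. So the limit map has a regular zero at $(0,\varepsilon_i^*,\lambda_i^*)$. By the stability of the Brouwer degree, for large $n$ the functions have a common zero, which can be chosen to converge to that point. These zeros form an admissible sequence.

For these parameters, let $m=\widetilde m-\widetilde m(\bp_n)$ and $\Gamma=(\ell,m)$. Then $\Gamma(\bp_n)=0$, which gives $(H1)$. The map $P_{Z_n}$ fixes $\bp_n$ and preserves $\ker\ell\cap\ker\widetilde m$, so $\Gamma\circ P_{Z_n}=A\Gamma$ for some matrix $A$. The loop does not change any $m_i$, and it multiplies $\ell$ by $-\kappa$, because Lemma \ref{loop} involves only the rates $\rho_1,\rho_2,\rho_3$. This gives $(H3)$. The matrices $A/\chi$ converge to the matrix in Lemma \ref{solve}, so $(H4)$ holds for large $n$. Lemma \ref{policy} gives $(H2)$. Therefore, a folding system with $N$ tanks exists.

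Fix its word $Z$. The conditions $(H1)$--$(H4)$ form a first-order statement, with rational coefficients, about the rates, the weights, the ball, $\Gamma$, $A$ and $\kappa$. By the Tarski--Seidenberg transfer principle (see \cite[Chapter 5]{BCR}), a statement of this kind that has a real solution also has a real algebraic solution. Proposition \ref{fold} completes the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{signs}]
By \eqref{ab},
$$\tr(A_0Q)=r_4\Big(1-\frac{\rho_3}{\sigma_2}\Big)+\kappa^2\Lambda(R_0\bb).$$
We show that the first term decides the sign. Recall that $\Pi$ is identified with $\mathbb C$, so that a linear form $\psi$ takes the value $\mathrm{Re}(a\,\psi(\bw))$ at $a$. Since $H(\bw)=-1$, we have $H(\by)\le|\by|$, and therefore $|R_0|\le|\ba|$. Hence,
$$|\Lambda(R_0\bb)|\le|\Lambda(\bw)|\,|\ba|\,|\bb|.$$
Evaluating $\Phi$ at the endpoints gives
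$$0.5412<C(\tfrac14)<0.5413,\qquad 0.6340<C(\tfrac13)<0.6341.$$
Substitution in \eqref{rates}, \eqref{char}, \eqref{eigen} and \eqref{ab} yields Table \ref{tab}. The errors are below $0.001$ in its left half and below $0.01$ in its right half.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|r|r||c|r|r|}\hline
&$t=1/4$&$t=1/3$&&$t=1/4$&$t=1/3$\\\hline
$\rho_1$&$0.1775$&$0.1750$&$z$&$-8.85+5.99\im$&$-8.79+5.93\im$\\
$\rho_3$&$0.3844$&$0.3328$&$x_4(\bw)$&$-1.22-0.21\im$&$-1.25-0.26\im$\\
$\rho_4$&$0.2606$&$0.3172$&$\ell(\bw)$&$-0.10-5.32\im$&$0.17-7.00\im$\\
$\sigma_2$&$0.3607$&$0.3637$&$\Lambda(\bw)$&$-2.52-5.73\im$&$-3.16-7.68\im$\\
$\kappa$&$0.0700$&$0.0652$&$\ba$&$-0.30-1.46\im$&$-0.17-1.16\im$\\
$r_4(1-\rho_3/\sigma_2)$&$-0.0232$&$0.0394$&$\bb$&$0.19\im$&$0.14\im$\\\hline
\end{tabular}
\medskip
\caption{The four-tank model at the endpoints of $I$.}\label{tab}
\end{table}

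In both cases, $|\Lambda(\bw)|\,|\ba|\,|\bb|<2$ and $\kappa<0.071$, so $|\kappa^2\Lambda(R_0\bb)|<0.011$. The first term is less than $-0.02$ for $t=\frac14$ and greater than $0.03$ for $t=\frac13$. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} A. A. Antunes, Y. Bugeaud and B. Pires, \textit{Switched server systems whose parameters are normal numbers in base 4}, Qual. Theory Dyn. Syst. 21 (2022), Paper No. 143.
\bibitem{BB} M. Blank and L. Bunimovich, \textit{Switched flow systems: pseudo billiard dynamics}, Dyn. Syst. 19 (2004), 359--370.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Bu} J. Buzzi, \textit{Maximal entropy measures for piecewise affine surface homeomorphisms}, Ergodic Theory Dynam. Systems 29 (2009), 1723--1763.
\bibitem{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, \textit{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. 31 (2016), 107--135.
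\bibitem{CSR} C. Chase, J. Serrano and P. J. Ramadge, \textit{Periodicity and chaos from switched flow systems: contrasting examples of discretely controlled continuous systems}, IEEE Trans. Automat. Control 38 (1993), 70--83.
\bibitem{FP} F. Fernandes and B. Pires, \textit{A switched server system semiconjugate to a minimal interval exchange}, European J. Appl. Math. 31 (2020), 682--708.
\bibitem{GP} J. P. Gaiv\~ao and B. Pires, \textit{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.
\bibitem{JL} S. Jain and C. Liverani, \textit{Piecewise contractions}, arXiv:2404.02371.
\bibitem{KR} B. Kruglikov and M. Rypdal, \textit{A piece-wise affine contracting map with positive entropy}, Discrete Contin. Dyn. Syst. 16 (2006), 393--394.
\bibitem{LaY} A. Lasota and J. A. Yorke, \textit{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.
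\bibitem{LiY} T.-Y. Li and J. A. Yorke, \textit{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. 235 (1978), 183--192.
\bibitem{MMPV} I. M. MacPhee, M. V. Menshikov, S. Popov and S. Volkov, \textit{Periodicity in the transient regime of exhaustive polling systems}, Ann. Appl. Probab. 16 (2006), 1816--1850.
\bibitem{NPR} A. Nogueira, B. Pires and R. A. Rosales, \textit{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems 38 (2018), 1876--1893.
\bibitem{NY} H. E. Nusse and J. A. Yorke, \textit{Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems}, Physica D 57 (1992), 39--57.
\end{thebibliography}

\end{document}
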